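\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{braket}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\A}{Area}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\emax}{e_{\rm max}}
\newcommand{\emin}{e_{\rm min}}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}

\title{Hollow-grams in Real Time: Max- and Min-Entanglement Wedges from the Gravitational Path Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Bousso and Penington (BP) assign two entanglement wedges, $\emax(a)$ and $\emin(a)$, to a gravitating region $a$. Kaya, Rath and Ritchie derived this proposal on a time-reflection symmetric slice, where the two wedges agree, by hollowing out $a$ and using a diagonal approximation. We extend the derivation to time-dependent spacetimes, including regions with trapped edges, and we remove the diagonal approximation. At order $1/G$, the entropy of the hollowed region is $\A(\emax(a))/4G$, whether or not the two wedges agree. The geometric input is a theorem that $\emax(a)$ is the restricted maximin wedge of the hollowed spacetime. It holds under the usual maximin hypothesis, which we prove in spherical symmetry. The same entropies also determine $\emin(a)$. In particular, the two wedges differ precisely when some subregion of $\emax(a)$ has more entropy than $a$. Their classical difference therefore reflects a failure of monotonicity and does not require replica symmetry breaking.
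}

\begin{document}
\maketitle

\section{Introduction}

The gravitational path integral can compute entropies without a microscopic theory. Through the replica trick it gives the Ryu-Takayanagi formula \cite{LM}, its covariant extension \cite{DLR} and the Page curve \cite{PSSY,AHMST}. In all of these applications, the system whose entropy is computed does not itself gravitate.

Bousso and Penington (BP) proposed that a gravitating region $a$ has an entanglement wedge of its own \cite{BP1,BP2}. On a time-reflection symmetric slice, it is the region of least generalized entropy that contains $a$. In a general spacetime they need two wedges, $\emax(a)\subset\emin(a)$. These can differ even classically, as they do when the edge of $a$ is trapped.

Kaya, Rath and Ritchie (KRR) derived the symmetric case by hollowing out $a$ and computing the entropy of the legs left open at its edge \cite{KRR}. An earlier argument used edge modes \cite{BC}. KRR assume a diagonal approximation in a basis of fixed-geometry states, and they identify time dependence as the main open problem. They expect that the classical difference between the two wedges will force one to give up replica symmetry.

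More recently, Bousso, Kaya, Lin and Shahbazi-Moghaddam associated quantum states to finite spacetime regions \cite{BKLS1,BKLS2}. In a family of time-dependent examples they find that the entropy is the area of a maximin surface. They leave the general derivation open, notably when that surface meets the edge of the region. They also regard the BP proposal as a maximin prescription only when $\emax=\emin$, and suggest that replica symmetry breaking may account for the other cases.

In this paper we treat the time-dependent problem, including those cases. Our main result is
\begin{equation}\label{eq:main}
 S(a)=\frac{\A(\emax(a))}{4G}+o(1/G)~,
\end{equation}
with no assumption of time-reflection symmetry, convexity of the edge, or equality of the two wedges.

We begin with geometry in \secref{sec:geom}. The restricted maximin construction of Refs.~\cite{Wall,MWW} was adapted to finite edges by Grado-White, Marolf and Weinberg \cite{GMW}. KRR announced that it yields the BP wedge when $\emax=\emin$. We show in \secref{sub:max} that it yields $\emax$ without this condition. In \secref{sub:min}, we show that $\emin$ is determined by the way the maximin area changes under inclusion of regions.

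In \secref{sec:renyi}, we bound the sum over all gluings of replicas along a given family of surfaces. The bound includes off-diagonal terms and terms that break replica symmetry. We combine it with the geometric results in \secref{sec:main} to obtain \Eqref{eq:main}.

Examples are given in \secref{sec:eg}. In spherical symmetry we prove the maximin hypothesis that we use elsewhere. In Jackiw-Teitelboim (JT) gravity we compute the R\'enyi entropies of an interval behind the horizon. We discuss the meaning of the two wedges and the remaining problems in \secref{sec:disc}.

The results of Secs.~\ref{sec:geom}, \ref{sec:renyi} and \ref{sub:sph} are theorems under the hypotheses stated there. Their application to the path integral is a saddle-point argument, like those of Refs.~\cite{LM,KRR}, and its assumptions are listed in \secref{sec:main}.

\section{BP Proposal in Hollowed Spacetimes}
\label{sec:geom}

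In this section we recall the two BP wedges and express both of them through a single maximin area.

\subsection{Review of Max- and Min-Entanglement Wedges}

Let $M$ be a classical, globally hyperbolic spacetime, in the AdS sense if appropriate. We assume the null curvature condition. We also assume the generic condition, so that the expansion of a null congruence strictly decreases. Edges and slices are taken to be piecewise smooth, as in Ref.~\cite{GMW}.

The spacelike complement of a set $a$ is $a'$, and a \emph{wedge} is a set with $a=a''$. We write $\eth a$ for its edge and $\A(a)$ for the area of the edge. All edges are compact. Wedges that are compared with one another always have the same conformal boundary.

A wedge is \emph{normal} at a point of its edge if both outward null expansions are nonnegative. It is \emph{antinormal} if both are nonpositive, and \emph{extremal} if both vanish. At a corner, these signs refer to the change of area under small null deformations.

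Fix an input wedge $a$. A \emph{slice} is a Cauchy slice of $a'$ together with its boundary $\eth a$. A wedge $h$ is \emph{on} the slice $\Sigma$ if $h\supset a$ and $\eth h\subset\Sigma$.

\begin{defn}\label{def:BP}
\textbf{(BP Wedges \cite{BP2})} The set $F(a)$ consists of the wedges $f\supset a$ such that
\begin{itemize}
\item $f$ is antinormal on $\eth f\setminus\eth a$;
\item $f$ is on some slice on which every wedge $h\subsetneq f$ has $\A(h)>\A(f)$.
\end{itemize}
The set $G(a)$ consists of the wedges $g\supset a$ such that
\begin{itemize}
\item $g$ is normal everywhere;
\item $g'$ has a Cauchy slice on which every wedge $h\supsetneq g$ has $\A(h)>\A(g)$.
\end{itemize}
The wedge $\emax(a)$ is the wedge union of $F(a)$, and $\emin(a)$ is the intersection of $G(a)$.
\end{defn}

We use three results from Sec.~3 of Ref.~\cite{BP2}:
\begin{equation}\label{eq:BPfacts}
 \emax(a)\in F(a)~,\qquad \emin(a)\in G(a)~,\qquad \emax(a)\subset\emin(a)~.
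\end{equation}

\begin{defn}
\textbf{(Admissible Wedges and Maximin Area)} A wedge $f\supset a$ is \emph{admissible} if it is extremal on $\eth f\setminus\eth a$. We call $\eth f\cap\eth a$ the \emph{pinned} part of its edge. No condition is imposed there. The maximin area of $a$ is
\begin{equation}
 W(a)=\sup_\Sigma\ \inf_{h\text{ on }\Sigma}\A(h)~.
\end{equation}
\end{defn}

We need the following hypothesis for the inputs that we consider.
\begin{itemize}
\item[(M)] There is a slice $\Sigma_a$ and an admissible wedge $x_a$ on it which has the least area of all wedges on $\Sigma_a$.
\end{itemize}
This is the usual conclusion of a maximin argument. Ref.~\cite{GMW} assumes that a restricted maximin surface exists, is piecewise smooth, and is stable under small changes of the slice. It then shows, in Claim~2 and Appendix~A, that the surface is extremal inside $a'$ and that, up to a set of measure zero, it lies either inside $a'$ or on $\eth a$. No convexity of $\eth a$ is needed. We prove (M) directly for spherical symmetry in \secref{sub:sph}.

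We call $a$ \emph{nondegenerate} if $\Sigma_a$ can be chosen so that $x_a$ is the only minimizer on it. This excludes phase transitions.

\subsection{Max-Entanglement Wedges from Maximin}
\label{sub:max}

Our basic tool is Wall's projection of a surface onto a slice \cite{Wall,GMW}. It applies to pinned surfaces because every slice contains $\eth a$.

\begin{lem}\label{lem:proj}
Let $\Sigma$ be a slice and let $f\supset a$.
\begin{enumerate}[(a)]
\item If $f$ is antinormal on $\eth f\setminus\eth a$, the smallest wedge $h$ on $\Sigma$ that contains $f$ has $\A(h)\le\A(f)$.
\item If $f$ is normal on $\eth f\setminus\eth a$, the largest wedge $h$ on $\Sigma$ contained in $f$ has $\A(h)\le\A(f)$.
\end{enumerate}
In both cases equality requires $h=f$.
\end{lem}

\begin{proof}
In case (a), $\eth h$ lies on the boundary of $f'$. Each of its points is therefore joined to $\eth f$ by an outward null normal geodesic that has not passed a caustic. We follow each geodesic only until it first meets $\Sigma$.

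A geodesic that starts on $\eth a$ is already on $\Sigma$ and has zero length. Every other one starts with nonpositive expansion. By the Raychaudhuri equation, its area element decreases, and does so strictly if its length is nonzero. Case (b) is the same argument with the inward geodesics that generate the boundary of $f$.
\end{proof}

\begin{thm}\label{thm:max}
If $a$ satisfies (M), then
\begin{equation}\label{eq:minext}
 W(a)=\A(x_a)=\min_{f\text{ admissible}}\A(f)~.
\end{equation}
If $a$ is nondegenerate, the minimum is attained only by $x_a$, and
\begin{equation}
 \emax(a)=x_a~.
\end{equation}
This holds whether or not $\emax(a)=\emin(a)$.
\end{thm}

\begin{proof}
An admissible wedge $f$ projects onto any slice without gaining area, so $W(a)\le\A(f)$. The slice $\Sigma_a$ gives $W(a)\ge\A(x_a)$. Since $x_a$ is admissible, \Eqref{eq:minext} follows.

Now let $a$ be nondegenerate. If $f$ is admissible and $\A(f)=W(a)$, both of its projections onto $\Sigma_a$ are minimizers. Hence $x_a\subset f\subset x_a$.

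The wedge $x_a$ belongs to $F(a)$, with slice $\Sigma_a$. Thus $x_a\subset\emax(a)$. By \Eqref{eq:BPfacts}, $\emax(a)$ is on a slice $\Sigma_1$ on which all smaller wedges have larger area. The outward projection $h_1$ of $x_a$ onto $\Sigma_1$ is contained in $\emax(a)$, so
\begin{equation}
 \A(\emax(a))\le\A(h_1)\le\A(x_a)~.
\end{equation}
Since $\emax(a)$ is antinormal away from $\eth a$, it has an outward projection $h_2$ onto $\Sigma_a$, with
\begin{equation}
 \A(h_2)\le\A(\emax(a))\le\A(x_a)~.
\end{equation}
Nondegeneracy forces $h_2=x_a$. Therefore $x_a\subset\emax(a)\subset h_2=x_a$.
\end{proof}

Definition~\ref{def:BP} only compares $\emax(a)$ with wedges inside it. Theorem~\ref{thm:max} shows that it also minimizes the area on a slice that extends across all of $a'$.

\subsection{Monotonicity and Min-Entanglement Wedges}
\label{sub:min}

For inputs on a common time-symmetric slice, $b\subset a$ implies $W(b)\le W(a)$, because the larger region has fewer wedges to minimize over. In a general spacetime, changing the region also changes the allowed slices, and monotonicity can fail. The next lemma says exactly when it does. We assume (M) for the subregions $b$ that appear.

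\begin{lem}\label{lem:mono}
Suppose that $g'$ has a Cauchy slice $\Sigma$ on which every wedge $h\supsetneq g$ has $\A(h)>\A(g)$. Then $g$ is normal if and only if $W(b)\le\A(g)$ for all wedges $b\subset g$.
\end{lem}

\begin{proof}
If $g$ is normal, apply Lemma~\ref{lem:proj}(b) with input $b$ and $f=g$. Every slice for $b$ then carries a wedge of area at most $\A(g)$.

Suppose that $g$ is not normal. Reversing time if necessary, we may assume that its past outward expansion is negative somewhere. The corresponding null geodesics, followed in the opposite direction, generate the future boundary $H^+(g)$ of $g$. Push $\eth g$ a short distance along $H^+(g)$, moving only generators with negative expansion. At a concave corner, use the fan of generators that ends on the corner.

This gives a wedge $b\subset g$. The portion $N$ of $H^+(g)$ between $\eth b$ and $\eth g$ has strictly negative expansion in the direction from $\eth b$ to $\eth g$. We claim that $W(b)>\A(g)$.

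Let $z=x_b$, so that $\A(z)=W(b)$. Let $h$ be the smallest wedge with edge on $\Sigma$ that contains both $g$ and $z$. Every point of $\eth g$ is causally related to the closure of $b$, and $b\subset z$. It follows that all of $\eth h$ lies on the boundary of $z'$ and is reached by outward null geodesics from $\eth z$. There are three kinds:
\begin{enumerate}[i)]
\item Those that start on $\eth z\setminus\eth b$ have zero initial expansion.
\item Those that start on $\eth b\cap\eth g$ have zero length.
\item Those that start on $\eth b\setminus\eth g$ run along $N$ and have negative expansion. The other outward normal at such a point is future directed and cannot reach $\Sigma$.
\end{enumerate}
Focusing therefore gives
\begin{equation}
 W(b)=\A(z)\ge\A(h)\ge\A(g)~.
\end{equation}

Suppose that $W(b)=\A(g)$. Then $h=g$, so $b\subset z\subset g$, and $\eth z$ is a cut of $H^+(g)$ between $\eth b$ and $\eth g$. Since the area strictly decreases along $N$, equality also requires $z=g$. But $g$ has negative expansion at points of $\eth g\setminus\eth b$, whereas $z$ is extremal there. This contradiction proves the claim.
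\end{proof}

\begin{thm}\label{thm:min}
Let $a$ be nondegenerate.
\begin{enumerate}[(i)]
\item $\A(\emax(a))\le\A(\emin(a))$, with equality only if the wedges coincide.
\item $\emax(a)=\emin(a)$ if and only if $W(b)\le W(a)$ for every wedge $b\subset\emax(a)$.
\item $\emin(a)$ is the smallest nondegenerate wedge $g\supset a$ such that $\emax(g)=g$ and $W(b)\le W(g)$ for every wedge $b\subset g$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The wedge $\emin(a)$ is normal. Its inward projection $h$ onto $\Sigma_a$ obeys $\A(\emin(a))\ge\A(h)\ge\A(x_a)$. Equality requires $\emin(a)=h=x_a$, and $x_a=\emax(a)$ by Theorem~\ref{thm:max}.

(ii) By Theorem~\ref{thm:max}, $g=\emax(a)$ has area $W(a)$ and satisfies the hypothesis of Lemma~\ref{lem:mono}, on the part of $\Sigma_a$ outside it. The stated condition is thus equivalent to normality of $\emax(a)$. If $\emax(a)$ is normal, it belongs to $G(a)$. It then contains $\emin(a)$, and the two are equal by \Eqref{eq:BPfacts}. Conversely, $\emin(a)$ is always normal.

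(iii) By Theorem~\ref{thm:max}, $g$ is nondegenerate with $\emax(g)=g$ exactly when it satisfies the hypothesis of Lemma~\ref{lem:mono}. In that case $W(g)=\A(g)$. The lemma shows that the wedges described in (iii) are precisely the elements of $G(a)$. The smallest of them is $\emin(a)$.
\end{proof}

\section{Real-Time R\'enyi Entropy via Fixed-Area States}
\label{sec:renyi}

We next review the gluing rules for replicas and estimate their sum. Nothing in this section depends on a time-reflection symmetry.

The real-time replica path integral contains $n$ kets and $n$ bras. Each is evolved to a common Cauchy slice, which we call the \emph{fold} \cite{DLR,CDMRW}. A gluing assigns to each point of the fold a permutation in $\mathcal S_n$ that pairs kets with bras. The permutation is constant on domains and jumps across codimension-two walls.

Fix a finite family $\Gamma$ of connected walls $w$ that do not intersect. Decompose the state into sectors in which their areas $\vec A=(A_w)$ are fixed \cite{DHM,AR}, and let $p(\vec A)$ be the probability of a sector. Suppose that the permutation jumps from $g$ to $g'$ across $w$. The $n$ copies of $w$ are then identified in groups, one for each cycle $c$ of $g^{-1}g'$, and the copies in a group share an area $A_{w,c}$. Relative to $n$ copies of the norm, the Einstein-Hilbert action of the wall contributes
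\begin{equation}\label{eq:wall}
 \prod_c\exp\left[-(|c|-1)\frac{A_{w,c}}{4G}\right]~.
\end{equation}
This factor is real in Lorentzian signature too \cite{DHM,PSSY,CDMRW,HLMW}. The rest of the path integral supplies a wavefunction for each ket and bra, and the overlap of the matter states. Different cycles may carry different areas. Such terms are dropped in the diagonal approximation, but we keep them.

These rules can be summarized by an auxiliary state \cite{CLPWW},
\begin{equation}
 \ket\phi=\sum_{\vec A}\sqrt{p(\vec A)}\,\ket{\chi_{\vec A}}\otimes\bigotimes_w\ket{w,A_w}~.
\end{equation}
Here $\ket{\chi_{\vec A}}$ is the matter state. The state $\ket{w,A}$ is maximally entangled between the two sides of $w$, with rank $e^{A/4G}$. Different values of $A$ occupy orthogonal subspaces on each side. Acting on the two sides of $n$ copies with $g$ and $g'$ forces equal areas within each cycle and reproduces \Eqref{eq:wall}.

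Let $\mathcal H_0$ describe the part of the fold on which the boundary conditions impose the cyclic permutation $\tau_n$. Let $\mathcal H_1,\dots,\mathcal H_m$ describe the domains whose permutations are summed over. Trace out the part on which the identity is imposed, and call the resulting density matrix $\phi$. The normalized sum over gluings is
\begin{equation}\label{eq:ZG}
 Z_n^\Gamma=\sum_{g_1,\dots,g_m\in\mathcal S_n}\Tr\left[\phi^{\otimes n}\,R_0(\tau_n)\otimes R_1(g_1)\otimes\cdots\otimes R_m(g_m)\right]~,
\end{equation}
where $R_v(g)$ permutes the copies of $\mathcal H_v$.

As in a random tensor network \cite{RTN}, we can write this sum as an average. A standard complex Gaussian vector $z_v\in\mathcal H_v$ obeys $\mathbb E\,(\ket{z_v}\!\bra{z_v})^{\otimes n}=\sum_gR_v(g)$. Hence
\begin{equation}\label{eq:gauss}
 Z_n^\Gamma=\mathbb E\,\Tr\rho^n~,\qquad \rho=\bra{z_1\cdots z_m}\phi\ket{z_1\cdots z_m}~.
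\end{equation}
Since $\rho$ is a positive operator on $\mathcal H_0$, this defines $Z_n^\Gamma$ for all real $n\ge1$.

\begin{lem}\label{lem:kh}
For $\Delta\subset\{1,\dots,m\}$, let $\phi_\Delta$ be the reduction of $\phi$ to $\mathcal H_0\otimes\bigotimes_{v\in\Delta}\mathcal H_v$. For real $n\ge1$,
\begin{equation}
 \max_\Delta\Tr\phi_\Delta^n\ \le\ Z_n^\Gamma\ \le\ C_n^m\sum_\Delta\Tr\phi_\Delta^n~,
\end{equation}
where $C_n$ depends only on $n$.
\end{lem}

\begin{proof}
We use the noncommutative Khintchine inequality \cite{LPP,Buch}. Let $X=\sum_j\bar z_jX_j$, where the $X_j$ are matrices and the $z_j$ are independent standard complex Gaussians. The inequality states that
\begin{equation}
 K\le\mathbb E\,\Tr(XX^\dagger)^n\le C_nK~,\quad
 K=\max\Big\{\Tr\Big(\sum_jX_jX_j^\dagger\Big)^n,\ \Tr\Big(\sum_jX_j^\dagger X_j\Big)^n\Big\}~,
\end{equation}
with $C_n$ independent of the dimensions. The lower bound is Jensen's inequality.

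Hold $z_2,\dots,z_m$ fixed and set $\sigma=\bra{z_2\cdots z_m}\phi\ket{z_2\cdots z_m}$. Choose $X_j=\bra j\sigma^{1/2}$, where $\ket j$ is a basis of $\mathcal H_1$. Then
\begin{equation}
 XX^\dagger=\rho~,\qquad \sum_jX_jX_j^\dagger=\Tr_1\sigma~,\qquad \sum_jX_j^\dagger X_j=\sigma~.
\end{equation}
The average of $\Tr\rho^n$ over $z_1$ is thus at least each of $\Tr(\Tr_1\sigma)^n$ and $\Tr\sigma^n$, and at most $C_n$ times their sum. Both have the form \eqref{eq:gauss} with one domain fewer. In the first, $\mathcal H_1$ is traced out. In the second, it is absorbed into $\mathcal H_0$. Induction on $m$ completes the proof.
\end{proof}

The quantity $\Tr\phi_\Delta^n$ is the replica-symmetric term with $\tau_n$ on $\Delta$ and the identity on the other domains. So all the remaining terms together change the answer by at most a factor $(2C_n)^m$, which is independent of $G$. For two competing surfaces, the diagonal approximation of Ref.~\cite{DKR} was established by other means in Ref.~\cite{PR}.

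\section{Covariant BP Proposal from the Gravitational Path Integral}
\label{sec:main}

We now hollow out a region. Let $\ket\psi$ be a semiclassical state with Lorentzian spacetime $M$. As in Ref.~\cite{KRR}, the wedge $a$ must be specified in a gauge-invariant way on all the geometries in $\ket\psi$. We leave this specification arbitrary.

Choose the fold to contain a Cauchy slice of $a$. In the norm of $\ket\psi$, the real-time evolutions of the ket and bra cancel, so the rest of the fold may be any slice $\Sigma$ of $a'$. Following KRR, we cut the fold open along $a$. The gluing on $a$ is then a boundary condition and is no longer summed over. To compute $\Tr\rho_a^n$, we impose $\tau_n$ on $a$ and the identity on the remaining asymptotic boundary.

The new question is where the walls may lie. By \Eqref{eq:wall}, the gravitational weight depends on the position of a wall only through its area. A point of a wall inside $a'$ can be moved along the fold. It can also be moved in time, by moving the fold. At a saddle, the wall must therefore be extremal at that point.

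A point on $\eth a$ is different. It cannot move into $a$, and the fold cannot be moved away from $\eth a$. A wall lying there is an endpoint contribution, just as it is in the static calculation, and it obeys no extremality condition. Thus the replica-symmetric configurations are exactly those in which the $\tau_n$ domain is an admissible wedge.\footnote{A saddle must also be stationary when the rim of its pinned part slides along $\eth a$. This can only shorten the list of admissible wedges. It does not remove $x_a$, which minimizes the area on a slice containing $\eth a$.}

We make three assumptions.
\begin{enumerate}
\item[(P1)] \emph{Hollowing.} A wall pinned to $\eth a$ has the weight \eqref{eq:wall}, whatever the expansions of $\eth a$. This is the KRR rule that the open legs have dimension $e^{\A(a)/4G}$.
\item[(P2)] \emph{Saddles.} At exponential order, $\Tr\rho_a^n$ is the largest of the $Z_n^\Gamma$. Here $\Gamma$ runs over finitely many families of stationary walls. Each family consists of nonintersecting extremal surfaces on a common slice, closed or ending on $\eth a$, together with the patches into which they divide $\eth a$.
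\item[(P3)] \emph{Semiclassical limit.} The number of area sectors is $e^{o(1/G)}$, and the matter R\'enyi entropies are $o(1/G)$. The total area of the edge of each admissible wedge $f$ has probability $e^{-I_f(A)/G+o(1/G)}$. The function $I_f\ge0$ is lower semicontinuous and vanishes only at the value of $\A(f)$ in $M$. We take $G\to0$ before $n\to1$.
\end{enumerate}

\begin{rem}\label{rem:junction}
Assumption (P2) omits walls that meet at junctions inside $a'$. The minimization over domains in Ref.~\cite{KRR} discards these as well. To see this, let $d$ be the Cayley distance, $e$ the identity, and $\ell=d(g,e)$. On a fold of fixed geometry, the action of a gluing is at least
\begin{equation}
 \frac1{4G}\sum_{k=1}^{n-1}\A(\{\ell\ge k\})~.
\end{equation}
A gluing can therefore minimize the action only if each $\{\ell\ge k\}$ has least area and there are no other walls. These regions are nested. By the maximum principle, the connected components of their edges inside $a'$ coincide or are disjoint. In two dimensions, walls are points and junctions do not arise at all.
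\end{rem}

For any family in (P2), a set $\Delta$ of domains combines with $a$ to form an admissible wedge $f$. The areas of the walls in $\eth f$ are recorded on both sides of $\eth f$, so $\phi_\Delta$ is block diagonal in them. This gives
\begin{equation}\label{eq:cut}
 \Tr\phi_\Delta^n=\sum_{\vec A_f}p(\vec A_f)^n\,e^{-(n-1)A/4G}\,\Tr\omega_{\vec A_f}^n~.
\end{equation}
Here $\vec A_f$ lists those areas and $A$ is their sum. The state $\omega_{\vec A_f}$ describes the matter and the other area labels inside $f$. By (P3), its moment is $e^{o(1/G)}$.

Lemma~\ref{lem:kh} and (P2) now give, for $n>1$,
\begin{equation}\label{eq:renyi}
 \lim_{G\to0}G\,S_n(a)=\min_f\ \inf_{A\ge0}\left[\frac{n}{n-1}\,I_f(A)+\frac A4\right]~.
\end{equation}
The functions $I_f$ depend on how $a$ was specified, and so do the R\'enyi entropies.

This dependence disappears as $n\to1$. Suppose that $f$ is present in $M$. Choosing $A=\A(f)$ bounds the infimum above by $\A(f)/4$. For any $\epsilon>0$, $I_f$ has a positive lower bound on $[0,\A(f)-\epsilon]$, so the bracket diverges uniformly on that interval. The infimum therefore tends to $\A(f)/4$. If $f$ exists only in other geometries, $I_f$ has no zero and the infimum diverges. Using Theorem~\ref{thm:max}, we conclude that at order $1/G$
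\begin{equation}\label{eq:final}
 S(a)=\min_{f\text{ admissible}}\frac{\A(f)}{4G}=\frac{W(a)}{4G}=\frac{\A(\emax(a))}{4G}~.
\end{equation}
The second equality uses (M), and the third also uses nondegeneracy. This is \Eqref{eq:main}.

The dominant cyclically glued domain is $\emax(a)$ itself. If one keeps only this saddle, as KRR do, its matter factor adds the bulk entropy of $\emax(a)$. On a time-symmetric slice, the least-area wedge containing $a$ is admissible, and their result is recovered.

Since $S=W/4G$, Theorem~\ref{thm:min} becomes a statement about entropies. The two wedges agree exactly when no subregion of $\emax(a)$ has more entropy than $a$. In general, $\emin(a)$ is the smallest nondegenerate region containing $a$ that is its own cyclic domain and has no subregion of larger entropy. Both BP wedges are thus determined by the hollowed path integral.

\section{Examples}
\label{sec:eg}

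We first show that (M) and nondegeneracy are not needed as assumptions in spherical symmetry. We then work out a case in which the two wedges differ.

\subsection{Spherical Symmetry}
\label{sub:sph}

Consider a spherically symmetric spacetime with arbitrary matter, or a two-dimensional dilaton gravity. Let $a$ be a symmetric wedge. The components of $a'$ can be treated separately. A component that does not reach infinity can be absorbed into the wedge at no cost in area. We therefore consider a component that extends from one sphere of $\eth a$ to an asymptotic region.

Use null coordinates $u,v$ that vanish on this sphere and increase outward. Let $A(u,v)$ be the area of the sphere at $(u,v)$, and assume that it is $C^2$. Choose a large normal sphere $(u_0,v_0)$ with $A(u_0,v_0)>A(0,0)$, beyond which the area grows along some slice. The rectangle $[0,u_0]\times[0,v_0]$ may be cut off by a singularity at which $A\to0$. Strict focusing takes the following form.
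\begin{itemize}
\item[(F)] If $\partial_uA\le0$ at a point, then $\partial_uA<0$ at larger $u$ and the same $v$. The same holds with $u$ and $v$ exchanged.
\end{itemize}
In particular, $\partial_vA>0$ on the side $u=u_0$, and $\partial_uA>0$ on the side $v=v_0$.

\begin{prop}\label{prop:sph}
Under these conditions, (M) holds and $\A(\emax(a))=W(a)$. No condition on the expansions of $\eth a$, and no stability or nondegeneracy assumption, is required.
\end{prop}

The proof is in Appendix~\ref{app:sph}. It follows that \Eqref{eq:final} holds in this class with only (P1)--(P3) as assumptions.

\subsection{JT Gravity}

The two-sided black hole has
\begin{equation}
 ds^2=-\frac{4\,dU\,dV}{(1+UV)^2}~,\qquad \Phi=\Phi_h\,\frac{1-UV}{1+UV}~.
\end{equation}
The right exterior is $U<0<V$. Each point of an edge contributes $S_0+2\pi\Phi$ in place of $\A/4G$. Focusing is not strict in this solution, so we find the wedges directly.

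Let $a$ be an interval whose left and right endpoints $L$ and $R$ both lie in the future interior $U,V>0$. The right component of $a'$ is $U<U_R$, $V>V_R$. Its outward null directions are $-\partial_U$ and $\partial_V$, and
\begin{equation}
 -\partial_U\Phi=\frac{2\Phi_hV}{(1+UV)^2}~,\qquad \partial_V\Phi=-\frac{2\Phi_hU}{(1+UV)^2}~.
\end{equation}
The first expression is positive throughout the closure of this component. No right endpoint there is antinormal, so it must be pinned to $R$. The left side is the same. Hence $a$ is the only admissible wedge, and $\emax(a)=a$.

A normal right endpoint needs $U\le0$. The innermost choice is the horizon point $(0,V_R)$, and $\Phi$ increases outward from it along $V=V_R$. Thus $\emin(a)$ has both endpoints on the horizons. We find
\begin{equation}
 S(a)=2S_0+2\pi(\Phi_L+\Phi_R)\ <\ 2S_0+4\pi\Phi_h=\frac{\A(\emin(a))}{4G}~.
\end{equation}
The area of $\emin(a)$ could not be the entropy, because it exceeds the logarithm of the dimension of the open legs.

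The failure of monotonicity is also explicit. Moving $R$ to $(U_R,V_R-\delta)$ gives a subregion $b\subset a$ with a larger dilaton at its endpoint. Hence $S(b)>S(a)$, as Theorem~\ref{thm:min}(ii) requires.

For the R\'enyi entropies, take the thermofield double state, in which $p(\Phi_h)\propto\exp(2\pi\Phi_h-\beta\Phi_h^2/2)$ \cite{HJ,KRR}. Specify the endpoints by fixing the ratios $\Phi_L/\Phi_h$ and $\Phi_R/\Phi_h$ to values in $(0,1)$, and call their sum $\kappa$. The positions of the endpoints along the Killing orbits do not affect the areas. At exponential order, \Eqref{eq:cut} becomes
\begin{equation}
 \Tr\rho_a^n=\max_{\Phi_h}\exp\left[-\frac{n\beta}2\Big(\Phi_h-\frac{2\pi}\beta\Big)^2-(n-1)(2S_0+2\pi\kappa\Phi_h)\right]~.
\end{equation}
The maximum is at $\Phi_h=\frac{2\pi}\beta\left(1-\frac{n-1}n\kappa\right)$. As long as this is positive,
\begin{equation}
 S_n(a)=2S_0+\frac{4\pi^2\kappa}\beta-\frac{n-1}n\,\frac{2\pi^2\kappa^2}\beta~.
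\end{equation}
This has the same dependence on $\kappa$ that KRR found for an interval spanning the horizon on the symmetric slice, where both ratios exceed one. The entropy remains a smooth function of the ratios as the endpoints enter the black hole.

\section{Discussion}
\label{sec:disc}

\subsection{Why There Are Two Wedges}

For a boundary region, the max- and min-entanglement wedges differ when the bulk state is incompressible. Terms that break replica symmetry then affect the entropy at leading order \cite{AP}. The classical difference between the BP wedges has another origin. Each hollowed state has a well-defined entropy, given by one replica-symmetric saddle.

Different regions, however, define different hollowed states, and the fold of each is tied to its own edge. A subregion can have an edge of larger area and can allow folds on which that area is the minimum. Theorem~\ref{thm:min} shows that this accounts for the whole classical difference between $\emax$ and $\emin$.

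If several spacelike regions are hollowed out together, they all belong to one state, and walls may be pinned to any of their edges. The argument for the first two equalities in \Eqref{eq:final} is unchanged. The resulting maximin areas obey strong subadditivity and monogamy of mutual information, under the hypotheses of Ref.~\cite{GMW}. This extends these two restricted inequalities of Ref.~\cite{KRR} to time-dependent states.

\subsection{Open Problems}

We have not derived (P1) and (P2) from an integration contour. In particular, we have not excluded a stationary network with junctions whose action is smaller than that of $\emax(a)$. Remark~\ref{rem:junction} shows only that such a network cannot be a minimum on its own fold. It would be valuable to test both assumptions with the elliptic boundary conditions of Ref.~\cite{BKLS2}, where our result predicts \Eqref{eq:final} for trapped edges.

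We have also assumed that the matter entropy is subleading. Lemma~\ref{lem:kh} holds for any matter state, and the projection argument has a version based on quantum focusing \cite{BP2}. Extending Theorem~\ref{thm:max} to matter entropies of order $1/G$ would require a quantum version of (M) for general edges. Finally, we have only treated compact edges, so our results do not address the fundamental complement of Ref.~\cite{BK}.

\appendix

\section{Maximin in Spherical Symmetry}
\label{app:sph}

We prove Proposition~\ref{prop:sph}. A \emph{path} is a curve from the origin along which $u$ and $v$ are nondecreasing. A \emph{complete} path ends at $(u_0,v_0)$ and represents a symmetric slice. On such a slice, any surface homologous to the edge projects onto the whole unit sphere. Its area is therefore at least the least value of $A$ on the path.

Let $w>0$ be the supremum of this least value over complete paths. Parametrized by $u+v$, paths are uniformly Lipschitz. By the Arzel\`a-Ascoli theorem, the supremum is attained by some path $P$.

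If $w=A(0,0)$, then (M) holds with $x_a=a$. Lemma~\ref{lem:proj}(a), applied to $P$, gives $\A(\emax(a))\ge w$. The reverse inequality follows from $\emax(a)\in F(a)$. From now on, assume that $w<A(0,0)$.

\subsection*{Antinormal spheres}

For $w<c<A(0,0)$, let $K_c$ be the set of endpoints of paths on which $A\ge c$. It is nonempty and compact. Let $p_c$ maximize $u+v$ on $K_c$.

The point $p_c$ is not on a side $u=u_0$ or $v=v_0$. Otherwise, the path could be completed along that side with increasing area, which would give $w\ge c$. Both outward null directions are therefore available at $p_c$. Since the path cannot be extended within $K_c$,
\begin{equation}\label{eq:pc}
 A(p_c)=c~,\qquad \partial_uA(p_c)\le0~,\qquad \partial_vA(p_c)\le0~.
\end{equation}

\subsection*{The extremal sphere}

Let $x=(u_x,v_x)$ be a limit point of $p_c$ as $c\downarrow w$. Then $A(x)=w$, and both derivatives are nonpositive at $x$. In particular, $x$ is neither the origin nor a point of an outer side.

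By (F), $A<w$ on the two outward null rays from $x$, except at $x$ itself. The path $P$ must enter the quadrant $u\ge u_x$, $v\ge v_x$ through one of these rays. It therefore passes through $x$.

Suppose that $\partial_uA(x)<0$. For $(u,v)\ne x$ in the quadrant and close to $x$, we have
\begin{equation}
 A(u,v)\le A(u_x,v)\le w~,
\end{equation}
and at least one inequality is strict. This is impossible, because $P$ continues beyond $x$ with $A\ge w$. The same argument applies to $\partial_vA$, so $x$ is extremal.

If $u_x=0$, then (F) implies that $A$ increases along $u=0$ from the origin to $x$. This contradicts $w<A(0,0)$. The case $v_x=0$ is excluded in the same way, so $x$ lies inside $a'$.

Thus $x$ is admissible and has least area on $P$, which proves (M). By \Eqref{eq:minext}, $W(a)=w$, where the supremum now includes nonsymmetric slices.

\subsection*{The max-entanglement wedge}

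By Sard's theorem, almost every $c\in(w,A(0,0))$ is a regular value of $A$. For such a $c$, one of the derivatives in \Eqref{eq:pc} is strictly negative, say $\partial_uA$.

Extend the path from $p_c$ a short distance in the $v$ direction. By (F), the area strictly decreases and $\partial_vA$ becomes negative. By continuity, $\partial_uA$ stays negative. The new endpoint is antinormal, and its area is strictly smaller than that of every earlier point of the path. It therefore bounds a wedge $f\in F(a)$ with $\A(f)<c$.

Project $f$ outward onto the slice on which $\emax(a)$ satisfies Definition~\ref{def:BP}. As in the proof of Theorem~\ref{thm:max}, this gives $\A(\emax(a))\le\A(f)<c$. Letting $c\downarrow w$, we obtain $\A(\emax(a))\le w$. Projecting $\emax(a)$ outward onto $P$ gives the reverse inequality. \qed

\end{document}
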